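\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{manualtheoreminner}{Theorem}
\newenvironment{manualtheorem}[1]{%
  \renewcommand\themanualtheoreminner{#1}%
  \manualtheoreminner
}{\endmanualtheoreminner}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title[Completions of Countable Excellent Domains]{Completions of Countable Excellent Domains in Arbitrary Characteristic}
\author{Claude}
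\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which complete local rings are completions of countable excellent local domains, with no assumption on the characteristic. We also determine the completions of excellent and of quasi-excellent local domains of every cardinality. Finally, we show that a complete local ring containing the rationals is the completion of an excellent local unique factorization domain exactly when it is normal.
\end{abstract}

\maketitle

\section{Introduction}

A local (Noetherian) domain can have a completion that is very far from being a domain; Lech \cite{lech} showed that there is almost no restriction. Excellence rules out much of this behavior, and one would like to know exactly what it still allows. Loepp \cite{loepp03} characterized the completions of excellent local domains of characteristic zero. Loepp and Yu \cite{LY} then proved that a complete local ring containing the rationals is the completion of a \emph{countable} excellent local domain if and only if it is equidimensional, is reduced, and has a countable residue field. Their theorem was extended to quasi-excellent domains by Baron, Eltigani, Loepp, Perez, and Teplitskiy \cite{BELPT}, and to rings with several minimal prime ideals by Baily and Loepp \cite{BL}. All three countability results assume that the ring contains the rationals. In Section~\ref{sec:countable}, we remove this assumption from the theorem of Loepp and Yu.

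\begin{manualtheorem}{\ref{thm:main}}
A complete local ring $(T,M)$ is the completion of a countable excellent local domain if and only if the following conditions hold:
\begin{enumerate}
\item no integer of $T$ is a zero divisor,
\item $T$ is equidimensional,
\item $T$ is reduced, and
\item $T/M$ is countable.
\end{enumerate}
\end{manualtheorem}

In characteristic $p$, to our knowledge, no characterization was available even without the requirement of countability. We give one in Section~\ref{sec:excellent}. For quasi-excellent domains the answer differs from the one in characteristic zero.

\begin{manualtheorem}{\ref{thm:char}}
Let $(T,M)$ be a complete local ring with residue field $k$.
\begin{itemize}
\item[(a)] $T$ is the completion of an excellent local domain if and only if no integer of $T$ is a zero divisor, $T$ is equidimensional, and $T$ is reduced.
\item[(b)] $T$ is the completion of a quasi-excellent local domain if and only if no integer of $T$ is a zero divisor, $T$ is reduced, and, in case $T$ has prime characteristic $p$ and $[k:k^p]<\infty$, $T$ is equidimensional.
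\end{itemize}
\end{manualtheorem}

When $\dim T\geq1$, the domain in either part can be given any infinite cardinality from $|k|$ to $|T|$ (Corollary~\ref{cor:card}).

Loepp and Yu also obtain countable excellent unique factorization domains, provided that $T$ contains the rationals and is itself a unique factorization domain \cite{LY}. For normal $T$, and under further hypotheses, the constructions of Bryk, Mapes, Samuels, and Wang \cite{BMSW} and of Fleming and Loepp \cite{FL} give unique factorization domains that are ``almost excellent'': their formal fibers are geometrically regular except possibly at height one prime ideals. In Section~\ref{sec:ufd}, we control the remaining fibers.

\begin{manualtheorem}{\ref{thm:ufd}}
Let $(T,M)$ be a complete local ring containing the rationals. Then $T$ is the completion of an excellent local unique factorization domain if and only if $T$ is normal. It is the completion of a countable one if and only if, in addition, $T/M$ is countable.
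\end{manualtheorem}

Here the hypothesis on the characteristic cannot be dropped. We give counterexamples in both prime and mixed characteristic, and we do not determine the correct conditions in those cases.

The paper is organized as follows. Section~\ref{sec:background} collects what we need about excellent rings, separability, and cardinalities. In Section~\ref{sec:excellent}, we build domains that have the same cardinality as their completions. In Section~\ref{sec:countable}, we show that such a ring can be shrunk without changing its completion or losing excellence. Section~\ref{sec:ufd} treats unique factorization domains.

\section{Background}\label{sec:background}

Rings are commutative and have an identity. A \emph{quasi-local} ring is one with a single maximal ideal, and a \emph{local} ring is a Noetherian quasi-local ring. We write $\widehat A$ for the completion of a local ring $A$, and $k(P)$ for the residue field at a prime ideal $P$. Finite sets count as countable, and UFD stands for unique factorization domain. The phrase ``no integer of $T$ is a zero divisor'' refers to the nonzero elements of the prime subring of $T$.

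The following criterion of Heitmann identifies the completion of a subring.

\begin{proposition}[\cite{heitmann94}, Proposition 1]\label{prop:heitmann}
Let $(A,A\cap M)$ be a quasi-local subring of a complete local ring $(T,M)$. If $A\to T/M^2$ is onto and $IT\cap A=I$ for all finitely generated ideals $I$ of $A$, then $A$ is Noetherian and $\widehat A=T$.
\end{proposition}

A map $A\to B$ of Noetherian rings is \emph{regular} if it is flat and $B\otimes_AL$ is a regular ring for every prime ideal $P$ of $A$ and every finite field extension $L$ of $k(P)$. A composite of regular maps is regular \cite[Theorem 32.1]{matsumura}.

\begin{definition}
A local ring $A$ is \emph{quasi-excellent} if $A\to\widehat A$ is regular. It is \emph{excellent} if it is also universally catenary.
\end{definition}

Complete local rings are excellent. Every finitely generated algebra over a quasi-excellent local ring has closed singular locus \cite[Theorem 76]{matsumuraCA}. A quasi-excellent local ring is reduced, or normal, if and only if its completion is \cite[Theorem 32.2]{matsumura}. For the chain condition, we use a theorem of Ratliff.

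\begin{theorem}[\cite{matsumura}, Theorems 31.6 and 31.7]\label{thm:ratliff}
A local ring $A$ is universally catenary if and only if $\widehat A/P\widehat A$ is equidimensional for every prime ideal $P$ of $A$. A local domain is universally catenary if and only if its completion is equidimensional.
\end{theorem}

We next recall some field theory in characteristic $p$; see \cite[\S26]{matsumura}. By MacLane's criterion, a field extension $L/K$ is separable if and only if $K$ and $L^p$ are linearly disjoint over $K^p$, or equivalently, a $p$-basis of $K$ stays $p$-independent in $L$. In particular, if $L$ is separable over each member of a chain of subfields, then it is separable over their union.

\begin{lemma}\label{lem:sep}
Let $L/K$ be a separable extension of fields of characteristic $p$, and let $u\in L\setminus KL^p$. Then $u$ is transcendental over $K$, and $L/K(u)$ is separable.
\end{lemma}

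\begin{proof}
If $u$ were algebraic over $K$, it would be separable algebraic, and so would lie in $K(u^p)\subseteq KL^p$. If $C$ is a $p$-basis of $K$, then $C\cup\{u\}$ is $p$-independent in $L$ and generates $K(u)$ over $K(u)^p$. Thus it is a $p$-basis of $K(u)$, and MacLane's criterion applies.
\end{proof}

We also need Gabber's refinement of Cohen's structure theorem.

\begin{theorem}[\cite{GO}, Th\'eor\`eme 7.1]\label{thm:gabber}
Let $T$ be a reduced equidimensional complete local ring of characteristic $p$, with dimension $d$ and residue field $k$. Then $T$ has a subring $S\cong k[[x_1,\dots,x_d]]$ over which it is finite, torsion-free, and generically \'etale.
\end{theorem}

The last two lemmas of this section measure how much room there is in a complete local ring. The first is well known.

\begin{lemma}\label{lem:card}
Let $(T,M)$ be a complete local ring with residue field $k$, and let $P\neq M$ be a prime ideal. Then $|T/P|=|T|=|k|^{\aleph_0}$.
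\end{lemma}

\begin{proof}
Each $T/M^n$ has at most $\max(\aleph_0,|k|)$ elements, so $|T|\leq|k|^{\aleph_0}$. If $x\in M\setminus P$, then the sums $\sum r_nx^n$, with the $r_n$ taken from a set of representatives for $k$, are distinct modulo $P$.
\end{proof}

\begin{lemma}\label{lem:pdegree}
Let $T$ be a complete local domain of characteristic $p$ and dimension $d\geq1$, with residue field $k$ and fraction field $L$. If $[k:k^p]$ is finite, then $[L:L^p]=p^d[k:k^p]$. Otherwise, $[L:L^p]\geq|T|$.
\end{lemma}

\begin{proof}
The ring $T$ is finite over a subring $S=k[[x_1,\dots,x_d]]$. Let $F$ be the fraction field of $S$. Since $[L:F]=[L^p:F^p]$ is finite, computing $[L:F^p]$ in two ways gives $[L:L^p]=[F:F^p]$. If $[k:k^p]$ is finite, then $S$ is free of rank $p^d[k:k^p]$ over $S^p$, which proves the first claim.

Otherwise, choose $c_0,c_1,\ldots\in k$ linearly independent over $k^p$, and for $w\in S$ put $f(w)=\sum_{n\geq0}c_n(x_1w)^{pn}$. Suppose $\sum_js_j^pf(w_j)=0$, where the $w_j$ are finitely many distinct elements of $S$ and $s_j\in S$. Then $\sum_nc_nh_n^p=0$, where $h_n=x_1^n\sum_js_jw_j^n$. The coefficient of any one monomial in this equation is a finite $k^p$-linear relation among the $c_n$, so every $h_n$ is zero. By the Vandermonde determinant, every $s_j$ is zero. Hence the $f(w)$ are linearly independent over $F^p$, and $|S|=|T|$ by Lemma~\ref{lem:card}.
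\end{proof}

\section{Completions of Excellent Local Domains}\label{sec:excellent}

In this section, we prove Theorem~\ref{thm:char}. In characteristic zero, part (a) is \cite[Theorem 9]{loepp03} and part (b) is proved in \cite{BELPT}. Both proofs use a domain $A$, constructed in \cite[Lemma 8]{loepp03}, such that $A/I$ is complete for every nonzero ideal $I$; see also \cite{LR}. We keep this idea, which leaves only the generic formal fiber to be examined. The new difficulty is that in characteristic $p$ this fiber can be regular without being geometrically regular.

Until the end of the proof of Theorem~\ref{thm:existence}, $(T,M)$ is a reduced complete local ring with $\dim T\geq1$ and residue field $k$, and no integer of $T$ is a zero divisor. Let $P_1,\dots,P_\nu$ be its minimal prime ideals, let $L_i$ be the fraction field of $T/P_i$, and let
\[Q=L_1\times\cdots\times L_\nu\]
be its total quotient ring. Then $Q$ contains a prime field, and $|Q|=|L_i|=|T|$ by Lemma~\ref{lem:card}. A \emph{subfield} of $Q$ is a subring $K$ that is a field; it embeds in each $L_i$. If some elements of $Q$ are algebraically independent over $K$ in every $L_i$, then all nonzero polynomials in them over $K$ are units of $Q$, so together with $K$ they generate a subfield of $Q$.

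Our first step reduces the problem to finding a suitable subfield.

\begin{proposition}\label{prop:intersection}
Let $K$ be a subfield of $Q$ with $K+T=Q$, and let $A=K\cap T$. Then $A$ is a local domain with fraction field $K$ and completion $T$. If every $L_i/K$ is separable, then $A$ is quasi-excellent.
\end{proposition}

\begin{proof}
Since $K$ is a field, $(A,A\cap M)$ is a quasi-local domain, and $aT\cap A=aA$ for every nonzero $a\in A$. Also $Q=aQ=K+aT$, so $T=A+aT$. Therefore
\begin{equation}\label{eq:quot}
A/aA\cong T/aT\qquad\text{for all nonzero }a\in A.
\end{equation}
It follows that every ideal of $A$ is finitely generated.

Let $s\in M$ be a nonzerodivisor, and write $s^{-1}=c+t$ with $c\in K$ and $t\in T$. Then $sc=1-st$ is a unit of $T$, so $c\neq0$ and $c^{-1}=s(1-st)^{-1}\in A$. Thus every nonzerodivisor of $T$ is a unit multiple of an element of $A$. This shows that $K$ is the fraction field of $A$ and that $T\otimes_AK=Q$. As $T$ is reduced of positive dimension, it also shows that $A\cap M$ contains some $a\neq0$. Applying \eqref{eq:quot} to $a^n$ gives $A/(A\cap M)^n\cong T/M^n$ for all $n$, so $\widehat A=T$.

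By \eqref{eq:quot}, the formal fiber at a nonzero prime ideal $P$ is $k(P)$. The formal fiber at $(0)$ is $Q$. If each $L_i/K$ is separable and $L/K$ is finite, then $Q\otimes_KL$ is reduced and Artinian, hence regular.
\end{proof}

We construct $K$ in each of the following cases:
\begin{itemize}
\item[(I)] $T$ has characteristic zero;
\item[(II)] $T$ has characteristic $p$ and $[k:k^p]$ is infinite;
\item[(III)] $T$ has characteristic $p$, $[k:k^p]$ is finite, and $T$ is equidimensional.
\end{itemize}

Case (III) requires more notation. Fix $S=k[[x_1,\dots,x_d]]\subseteq T$ as in Theorem~\ref{thm:gabber}, with fraction field $F$. Let $b=(b_1,\dots,b_r)$ consist of a $p$-basis of $k$ together with $x_1,\dots,x_d$. Then $b$ is a $p$-basis of $F$, and so also of each of the finite separable extensions $L_i$. For $e\geq0$, put $I_e=\{0,1,\dots,p^e-1\}^r$. Every $u\in Q$ has a unique expansion
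\[u=\sum_{\alpha\in I_e}\lambda_{e,\alpha}(u)^{p^e}\,b^\alpha,\qquad\lambda_{e,\alpha}(u)\in Q.\]
The maps $\lambda_{e,\alpha}$ are the $\lambda$-functions familiar from the model theory of separably closed fields. They are additive, they satisfy $\lambda_{e,\alpha}(v^{p^e}u)=v\lambda_{e,\alpha}(u)$, and they map $S$ into $S$. They also map $k[x_1,\dots,x_d]$ into itself without raising total degree. Uniqueness of the expansion gives
\begin{equation}\label{eq:lambda}
\lambda_{e,\alpha}(u)=\sum_{\beta\in I_1}\lambda_{e+1,\alpha+p^e\beta}(u)^p\,b^\beta.
\end{equation}

\begin{definition}
A subfield $K$ of $Q$ is \emph{admissible} if
\begin{itemize}
\item[(a)] $L_i/K$ is separable for every $i$, and
\item[(b)] in Case (III), $b_1,\dots,b_r\in K$ and $K=K^p[b]$.
\end{itemize}
\end{definition}

In Case (III), condition (b) makes $b$ a $p$-basis of $K$, and so it implies (a). The union of a chain of admissible subfields is admissible. A countable admissible subfield always exists: take the prime field in Cases (I) and (II), and take $\F_p(b)$ in Case (III), noting that $b$ is algebraically independent over $\F_p$ in $F$.

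The plan is to enlarge an admissible subfield until it meets every coset of $T$ in $Q$. In Cases (I) and (II), this can be done one element at a time. In Case (III), an admissible subfield containing $u$ must contain all the $\lambda_{e,\alpha}(u)$, and these must satisfy the same polynomial relations in every $L_i$. We arrange that, for each fixed $e$, they satisfy none. The next lemma supplies enough elements of this kind, by a lacunary series argument in the manner of Liouville.

\begin{lemma}\label{lem:family}
In Case (III), there is a family $(t_w)_{w\in W}$ of elements of $S$, with $|W|=|T|$, such that for each $e\geq0$ the elements $\lambda_{e,\alpha}(t_w)$, $(\alpha,w)\in I_e\times W$, are algebraically independent over $k(x_1,\dots,x_d)$.
\end{lemma}

\begin{proof}
Put $x=x_1$ and $R=k[x_1,\dots,x_d]$. Let $W$ be the set of all sequences $w=(w(1),w(2),\dots)$ in $k$, so that $|W|=|T|$. The polynomial ring $G=\F_p[b][Z_1,Z_2,\dots]$ is countable, and each $w\in W$ defines a homomorphism $G\to R$, $g\mapsto g(w)$, by $Z_j\mapsto w(j)$. Let $g_1,g_2,\dots$ be a sequence in which every element of $G$ occurs infinitely often. Choose integers $\epsilon_n\geq0$ such that $g_n(w)$ has total degree at most $\epsilon_n$ for all $w$. Starting from $N_0=1$, define
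\[\delta_n=N_{n-1}+\epsilon_1+\cdots+\epsilon_n,\qquad N_n=p^nn\delta_n,\qquad t_w=\sum_{n\geq1}x^{N_n}g_n(w).\]

Fix $e$ and distinct $w_1,\dots,w_m\in W$. Put $q=p^e$ and $\ell=m|I_e|$. Let $y$, $s_n$, and $v_n$ be the vectors in $S^\ell$ whose entries in position $(\alpha,i)$ are, respectively,
\[\lambda_{e,\alpha}(t_{w_i}),\qquad\lambda_{e,\alpha}\Bigl(\sum_{j<n}x^{N_j}g_j(w_i)\Bigr),\qquad\lambda_{e,\alpha}(g_n(w_i)).\]
The entries of $s_n$ and $v_n$ lie in $R$ and have degree at most $\delta_n$. For $n\geq e$, the number $m_n=N_n/q$ is an integer with $m_n\geq n\delta_n$, and
\[y\equiv s_n\pmod{x^{m_n}},\qquad s_{n+1}=s_n+x^{m_n}v_n.\]

Suppose that $H(y)=0$ for some nonzero $H\in R[Y_1,\dots,Y_\ell]$. Let $h$ be the degree of $H$ in the $Y_j$, let $H^*$ be its homogeneous part of degree $h$, and let $c$ bound the degrees of its coefficients. Take $n>e+c+h$, so that $c+h\delta_n<m_n$. The polynomial $H(s_n)$ is divisible by $x^{m_n}$ and has degree at most $c+h\delta_n$, so it is zero. Likewise $H(s_{n+1})=0$. Now write
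\[H(s_n+Zv_n)=\sum_{j=0}^hH_jZ^j.\]
Each $H_j\in R$ has degree less than $m_n$. Setting $Z=x^{m_n}$ gives $\sum_jH_jx^{jm_n}=0$, and no monomial occurs in two of these summands. Hence $H^*(v_n)=H_h=0$.

Every $g\in G$ equals $g_n$ for some such $n$, so $H^*$ vanishes at $(\lambda_{e,\alpha}(g(w_i)))_{\alpha,i}$ for all $g\in G$. Taking $g=\sum_{\alpha\in I_e}f_\alpha^qb^\alpha$ with arbitrary $f_\alpha\in G$, we see that $H^*$ vanishes on $V^{I_e}$, where
\[V=\{(f(w_1),\dots,f(w_m))\mid f\in G\}\subseteq F^m.\]
The $m$ evaluation maps $G\to F$ are distinct ring homomorphisms, so they are linearly independent over $F$ by Dedekind's lemma. Thus $V$ spans $F^m$. As $V$ is an $\F_p[x]$-module, $H^*$ vanishes on the $\F_p[x]$-span of a basis of $F^\ell$. Since $\F_p[x]$ is infinite, $H^*=0$, a contradiction.
\end{proof}

We can now adjoin an element of any prescribed coset.

\begin{lemma}\label{lem:adjoin}
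In each of Cases (I)--(III), let $K$ be an admissible subfield with $|K|<|T|$, and let $z\in Q$. Then there is an admissible subfield $K'\supsetneq K$ that meets $z+T$ and satisfies $|K'|\leq\max(\aleph_0,|K|)$.
\end{lemma}

\begin{proof}
Put $\kappa=\max(\aleph_0,|K|)$, and note that $\kappa<|T|$.

In Case (I), let $E_i$ be the algebraic closure of $K$ in $L_i$; it has at most $\kappa$ elements. In Case (II), let $E_i=KL_i^p$; it has degree at most $\kappa$ over $L_i^p$. By Lemmas~\ref{lem:card} and~\ref{lem:pdegree}, $E_i\neq L_i$ in both cases. The ideal $J_i=\bigcap_{j\neq i}P_j$ (read as $T$ if $\nu=1$) maps onto a nonzero ideal of $T/P_i$, and such an ideal generates $L_i$ as a field. So there is $t_i\in J_i$ such that the image of $z+t_i$ in $L_i$ lies outside $E_i$. Then the image of $u=z+t_1+\cdots+t_\nu$ lies outside $E_i$ for every $i$. Using Lemma~\ref{lem:sep} in Case (II), we conclude that $u$ is transcendental over $K$ in every $L_i$ and that $K'=K(u)$ is admissible.

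In Case (III), let $E_i$ be the subfield of $L_i$ generated by the images of $K$ and of all the $\lambda_{e,\alpha}(z)$. Then $|E_i|\leq\kappa$. For fixed $e$ and $i$, we claim that there are at most $\kappa$ indices $w$ for which the tuple $(\lambda_{e,\alpha}(t_w))_{\alpha\in I_e}$ is algebraically dependent over $E_i$. If not, then infinitely many of these tuples are zeros of a single nonzero polynomial over $E_i$. Its coefficients generate a field of finite transcendence degree $\rho$ over $\F_p$. Any $m$ of those tuples then generate a field of transcendence degree at most $\rho+m(|I_e|-1)$ over $\F_p$. For $m>\rho$, this contradicts Lemma~\ref{lem:family}.

Since $|W|>\kappa$, some $w$ is exceptional for no pair $(e,i)$. Put $u=z+t_w$. By additivity, for each $e$ the elements $\lambda_{e,\alpha}(u)$, $\alpha\in I_e$, are algebraically independent over $K$ in every $L_i$. Together with $K$ they generate a subfield $K_e$ of $Q$, and $K_0=K(u)$. By \eqref{eq:lambda} and the equality $K=K^p[b]$, we have
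\[K_e\subseteq K_{e+1}^p[b]\subseteq K_{e+1};\]
here $K_{e+1}^p[b]$ is a field because it is a domain that is finite over a field. Therefore $K'=\bigcup_eK_e$ is a subfield with $K'=(K')^p[b]$. It is admissible, it contains $u\notin K$, and $|K'|\leq\kappa$.
\end{proof}

\begin{theorem}\label{thm:existence}
In each of Cases (I)--(III), $T$ is the completion of a quasi-excellent local domain $A$ with $|A|=|T|$.
\end{theorem}

\begin{proof}
Let $\tau=|T|$, regarded as an initial ordinal, and write $Q=\{z_\beta\mid\beta<\tau\}$. Start with a countable admissible subfield $K_0$. Obtain $K_{\beta+1}$ by applying Lemma~\ref{lem:adjoin} to $K_\beta$ and $z_\beta$, and take unions at limit ordinals. Inductively $|K_\beta|\leq\max(\aleph_0,|\beta|)<\tau$, so the lemma applies at every stage. The union $K=\bigcup_{\beta<\tau}K_\beta$ is admissible and satisfies $K+T=Q$. The chain is strictly increasing, so $|K|=\tau$. By Proposition~\ref{prop:intersection}, $A=K\cap T$ has the required properties.
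\end{proof}

It remains to check that our conditions are necessary. The part concerning equidimensionality in characteristic $p$ goes back to Kunz \cite{kunz}; we include a short argument.

\begin{theorem}\label{thm:char}
Let $(T,M)$ be a complete local ring with residue field $k$.
\begin{itemize}
\item[(a)] $T$ is the completion of an excellent local domain if and only if no integer of $T$ is a zero divisor, $T$ is equidimensional, and $T$ is reduced.
\item[(b)] $T$ is the completion of a quasi-excellent local domain if and only if no integer of $T$ is a zero divisor, $T$ is reduced, and, in case $T$ has prime characteristic $p$ and $[k:k^p]<\infty$, $T$ is equidimensional.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from part (b) and Theorem~\ref{thm:ratliff}. Suppose the conditions in (b) hold. If $\dim T=0$, then $T$ is a field and we take $T$ itself. Otherwise $T$ falls under one of Cases (I)--(III), and Theorem~\ref{thm:existence} applies.

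Conversely, let $T=\widehat A$ for a quasi-excellent local domain $A$ with fraction field $K$. Then $T$ is reduced, and by flatness no nonzero element of $A$ is a zero divisor of $T$. Suppose that $T$ has characteristic $p$, that $[k:k^p]<\infty$, and that $\dim T\geq1$. Each $L_i$ is a localization of the geometrically regular $K$-algebra $T\otimes_AK$, so $L_i/K$ is separable. As a quotient of a power series ring over $k$, the ring $T$ is a finite module over the local ring $T^p$. The maximal ideal of $T^p$ generates an $M$-primary ideal of $T$, and $A$ maps onto the quotient by this ideal. By Nakayama's lemma, $A$ generates $T$ as a $T^p$-module, so $L_i=KL_i^p$. A $p$-basis of $K$ is therefore a $p$-basis of $L_i$, and Lemma~\ref{lem:pdegree} gives
\[[K:K^p]=[L_i:L_i^p]=p^{\dim(T/P_i)}[k:k^p].\]
Hence $\dim(T/P_i)$ does not depend on $i$.
\end{proof}

\section{Completions of Countable Excellent Local Domains}\label{sec:countable}

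We now pass from the large domains of Section~\ref{sec:excellent} to small ones, by a closure argument of L\"owenheim--Skolem type. The device of adjoining generators for singular loci comes from Loepp and Michaelsen \cite{LM} and Loepp and Yu \cite{LY}, who apply it to the rings $T/PT$. We apply it to all finitely generated algebras, which takes care of inseparable field extensions. Since we work inside a ring that is already a domain, the adjoined elements need not be chosen generically.

\begin{theorem}\label{thm:shrink}
Let $(B,N)$ be a quasi-excellent local ring, and let $\kappa$ be an infinite cardinal with $|B/N|\leq\kappa\leq|B|$. Then $B$ has a quasi-excellent local subring $(A,A\cap N)$ with $|A|=\kappa$ and $\widehat A=\widehat B$. Moreover, $A$ can be chosen so that it is excellent if $B$ is, and is a UFD if $B$ is.
\end{theorem}

\begin{proof}
Put $T=\widehat B$. Since $|B/N^2|\leq\kappa$, there is a subring $A_0\subseteq B$ of cardinality $\kappa$ that maps onto $B/N^2$. Given $A_j$, let $A_{j+1}$ be the subring of $B$ generated by $A_j$ and the following elements:
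\begin{itemize}
\item[(i)] the inverses of the elements of $A_j\setminus N$;
\item[(ii)] for all $a_1,\dots,a_m,c\in A_j$ with $c\in(a_1,\dots,a_m)B$, one solution in $B$ of the equation $c=a_1y_1+\cdots+a_my_m$;
\item[(iii)] for each finite subset $f$ of a polynomial ring $A_j[X]=A_j[X_1,\dots,X_n]$, the coefficients of a finite generating set for the radical ideal of $B[X]$ that contains $f$ and defines the singular locus of $B[X]/(f)$;
\item[(iv)] for each finite subset $f$ of $A_j$, a finite generating set for each minimal prime ideal of $(f)B$.
\end{itemize}
Each $A_j$ has cardinality $\kappa$, and so does $A=\bigcup_jA_j$. By (i), $(A,A\cap N)$ is quasi-local. By (ii), $IT\cap A=IB\cap A=I$ for every finitely generated ideal $I$ of $A$. Proposition~\ref{prop:heitmann} shows that $A$ is Noetherian and $\widehat A=T$. Since $T$ is faithfully flat over both $A$ and $B$, the map $A\to B$ is faithfully flat.

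We claim that $A\to B$ is regular. Let $P$ be a prime ideal of $A$ and $L$ a finite field extension of $k(P)$. Choose a finitely generated $A$-subalgebra $A'=A[X]/(f)$ of $L$ with fraction field $L$. The ring $B'=B\otimes_AA'=B[X]/(f)$ is nonzero. By (iii), the radical ideal defining its singular locus is $JB'$ for some ideal $J$ of $A'$. If $J=(0)$, then $B'$ is reduced and is singular at every prime ideal. This is impossible, since its localization at a minimal prime ideal is a field. So $J\neq(0)$, and $J$ generates the unit ideal in the localization $B\otimes_AL$ of $B'$. Hence $B\otimes_AL$ is regular, which proves the claim. The composite $A\to B\to T$ is then regular, so $A$ is quasi-excellent.

Suppose $B$ is excellent. Let $P$ be a prime ideal of $A$, and let $\fP$ be a minimal prime ideal of $PB$. By going-down, $\fP\cap A=P$, and by (iv), $\fP$ is generated by elements of $A$. So $PB=\fP$ is prime. By Theorem~\ref{thm:ratliff}, applied first to $B$ and then to $A$, the ring $T/PT$ is equidimensional for every $P$ and $A$ is universally catenary.

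Finally, suppose $B$ is a UFD. For $a,a'\in A$, flatness gives $(aA\cap a'A)B=aB\cap a'B$, which is principal. A flat local map preserves the minimal number of generators of an ideal, so $aA\cap a'A$ is principal. Thus any two elements of the Noetherian domain $A$ have a least common multiple, and $A$ is a UFD.
\end{proof}

Our main result follows at once.

\begin{theorem}\label{thm:main}
A complete local ring $(T,M)$ is the completion of a countable excellent local domain if and only if the following conditions hold:
\begin{enumerate}
\item no integer of $T$ is a zero divisor,
\item $T$ is equidimensional,
\item $T$ is reduced, and
\item $T/M$ is countable.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (1)--(3) are necessary by Theorem~\ref{thm:char}. Condition (4) is necessary because a local ring and its completion have the same residue field. Conversely, if (1)--(4) hold, then $T$ is the completion of an excellent local domain $B$ by Theorem~\ref{thm:char}. If $B$ is not already countable, apply Theorem~\ref{thm:shrink} with $\kappa=\aleph_0$.
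\end{proof}

The same argument finds all possible cardinalities. Combined with Theorem~\ref{thm:char}(b), the case $\kappa=\aleph_0$ below extends \cite[Theorem 4.3]{BELPT} to every characteristic.

\begin{corollary}\label{cor:card}
Let $(T,M)$ be a complete local ring with $\dim T\geq1$ that is the completion of an excellent (respectively, quasi-excellent) local domain. Then $T$ is the completion of such a domain of cardinality $\kappa$ if and only if $\max(\aleph_0,|T/M|)\leq\kappa\leq|T|$.
\end{corollary}

\begin{proof}
A local ring with completion $T$ is infinite, maps onto $T/M$, and embeds in $T$. For the converse, apply Theorem~\ref{thm:shrink} to the domain of Theorem~\ref{thm:existence}, which is excellent when $T$ is equidimensional.
\end{proof}

For rings containing the rationals, the next corollary is due to Baily and Loepp \cite{BL}.

\begin{corollary}
A complete local ring $(T,M)$ is the completion of a countable excellent local ring if and only if $T/M$ is countable.
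\end{corollary}

\begin{proof}
If $T/M$ is countable and $T$ is not, apply Theorem~\ref{thm:shrink} with $B=T$ and $\kappa=\aleph_0$. The remaining assertions are clear.
\end{proof}

\begin{example}
Let $f$ be a squarefree nonunit of $\F_p[[x_1,\dots,x_n]]$, or a squarefree nonunit of $\Z_p[[x_1,\dots,x_n]]$ that is not divisible by $p$. By Theorem~\ref{thm:main}, the quotient by $f$ is the completion of a countable excellent local domain. The ring $\Z_p[[x]]/(px)$ shows that condition (1) of that theorem does not follow from the other three. For a countable field $k$, the ring $k[[x,y,z]]/(xy,xz)$ is the completion of a countable quasi-excellent local domain when $k=\Q$ or $k=\F_p(s_1,s_2,\dots)$, but not when $k=\F_p(s_1,\dots,s_n)$.
\end{example}

\section{Completions of Countable Excellent Local UFDs}\label{sec:ufd}

Heitmann \cite{heitmannUFD} characterized the completions of local UFDs. If such a UFD is to be excellent, each of its prime elements must generate a radical ideal in the completion. We follow Heitmann's way of adjoining elements, and secure this extra property by a Bertini-type argument with a derivation.

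Until the end of the proof of Proposition~\ref{prop:ufd}, $(T,M)$ is a normal complete local domain containing $\Q$, with dimension $d\geq2$, residue field $k$, and fraction field $Q$. The letter $\fq$ always denotes a height one prime ideal of $T$, and $v_\fq$ denotes its valuation. By normality, an element of $Q$ lies in $T$ if and only if all its valuations are nonnegative.

\begin{definition}\label{def:pair}
A \emph{factorial pair} $(K,\Pi)$ consists of a subfield $K$ of $Q$ and a set $\Pi$ of nonzero elements of $K\cap M$ such that
\begin{itemize}
\item[(a)] $\sum_{\pi\in\Pi}v_\fq(\pi)\leq1$ for every $\fq$, and
\item[(b)] the group $K^\times$ is generated by $\Pi$ and $K\cap T^\times$.
\end{itemize}
\end{definition}

For example, $(\Q,\emptyset)$ is a factorial pair. We order factorial pairs by inclusion in both entries; the union of a chain is again a factorial pair. Each $\pi\in\Pi$ lies in some $\fq$, and for any such $\fq$ the exponent of $\pi$ in $c\in K^\times$ is $v_\fq(c)$. Consequently $K\cap T$ is a UFD whose prime elements, up to units, are the elements of $\Pi$. Two coprime elements of $K\cap T$ lie in no common $\fq$.

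One lemma will serve both to meet cosets and to close up ideals. The substitution in its statement is Heitmann's.

\begin{lemma}\label{lem:ufdstep}
Let $(K,\Pi)$ be a factorial pair with $|K|<|T|$. Let $a_1,a_2$ be nonzero coprime elements of $K\cap T$, let $z_1,z_2\in T$ satisfy $a_1z_1+a_2z_2\in K$, and let $J$ be an ideal of $T$, possibly $T$ itself, that is contained in no $\fq$. Then there are $t\in J$ and a factorial pair $(K',\Pi')\supseteq(K,\Pi)$ with $|K'|=|K|$ such that $K'$ contains
\[u_1(t)=z_1+a_2t\qquad\text{and}\qquad u_2(t)=z_2-a_1t.\]
\end{lemma}

\begin{proof}
Since $a_1u_1(t)+a_2u_2(t)\in K$, we have $K[u_1(t)]=K[u_2(t)]$. Put $i(\fq)=1$ if $a_2\notin\fq$, and $i(\fq)=2$ otherwise; in the latter case $a_1\notin\fq$. Call $t\in T$ \emph{good at} $\fq$ if the image of $u=u_{i(\fq)}(t)$ in $k(\fq)$ is transcendental over the image of $K\cap T_\fq$. This depends only on $t+\fq$, and at most $|K|$ cosets of $\fq$ fail to be good. If $t$ is good at $\fq$, then
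\begin{equation}\label{eq:gauss}
v_\fq\Bigl(\sum_nc_nu^n\Bigr)=\min_nv_\fq(c_n)\qquad\text{for all }c_n\in K,
\end{equation}
and in particular $u_1(t)$ is transcendental over $K$. Let $\cP$ be the set of those $\fq$ that meet $\Pi$. Then $|\cP|\leq|K|$, and $v_\fq$ is trivial on $K^\times$ for $\fq\notin\cP$.

The ring $T$ is finite over a subring $k[[x_1,\dots,x_d]]$. The derivation $\partial/\partial x_2$ extends to an algebraic closure $\overline Q$ of $Q$, and after multiplying it by a nonzero element of $T$ we get a derivation $D$ of $\overline Q$ with $D(T)\subseteq T$. Note that $Dx_2\neq0$, that $D$ vanishes on $C=k[[x_1]]$, and that $|C|=|T|$. We choose $t$ in three steps and then define $\Pi'$.

\emph{Step 1.} Fix a nonzero $j\in x_1J$, and let $\cF$ be the finite nonempty set of those $\fq$ that contain $j$. For $\fq\in\cF$, the intersection of $J$ with the other members of $\cF$ maps onto a nonzero ideal of $T/\fq$. That ideal has $|T|$ elements by Lemma~\ref{lem:card}, so the intersection contains an element that is good at $\fq$. The sum $t_0\in J$ of these elements is good at every $\fq\in\cF$, and so is every element of $t_0+jT$. Put $u_0=u_1(t_0)$ and $h=a_2j$.

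\emph{Step 2.} For $\theta$ in the algebraic closure of $K$ in $\overline Q$, put $\phi_\theta=(\theta-u_0)/h$. This is nonzero because $u_0$ is transcendental over $K$. For $y=1+\eta x_2$ with $\eta\in C$, we have $Dy/y=\eta Dx_2/(1+\eta x_2)$, and these values are distinct for distinct $\eta$. As $|C|>|K|$, we can fix such a unit $y$ with $Dy/y\neq D\phi_\theta/\phi_\theta$ for all $\theta$. Then $D(\phi_\theta/y)\neq0$ for all $\theta$.

For each monic irreducible $f\in K[X]$, put $G_f(X)=f(u_0+hyX)\in Q[X]$, and let $G_f^D$ be obtained by applying $D$ to the coefficients of $G_f$. Every root $\rho$ of $G_f$ is simple and has the form $\phi_\theta/y$. Applying $D$ to $G_f(\rho)=0$ gives $G_f^D(\rho)=-G_f'(\rho)D\rho\neq0$. Hence $U_fG_f+V_fG_f^D=1$ for some $U_f,V_f\in Q[X]$. Let $\cF_f$ be the finite set of those $\fq$ at which some coefficient of $U_f$ or $V_f$ has negative valuation. For $\gamma\in C$ we have $G_f^D(\gamma)=D(G_f(\gamma))$, and $D$ maps $\fq^2T_\fq$ into $\fq T_\fq$. It follows that
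\begin{equation}\label{eq:bertini}
v_\fq(G_f(\gamma))\leq1\qquad\text{for all }\gamma\in C\text{ and }\fq\notin\cF_f.
\end{equation}

\emph{Step 3.} If $\fq\notin\cF$, then $jy\notin\fq$ and $x_1\notin\fq$, so $C\cap\fq=(0)$. The elements $t_0+\gamma jy$, for $\gamma\in C$, are then distinct modulo $\fq$, and at most $|K|$ of them fail to be good at $\fq$. Since $|C|>|K|$, we can fix $\gamma\in C$ such that $t=t_0+\gamma jy\in J$ is good at every member of $\cF\cup\cP\cup\bigcup_f\cF_f$. Put $u=u_1(t)\in T$. Then $u$ is transcendental over $K$, and $f(u)=G_f(\gamma)$. Put $K'=K(u)$.

\emph{Step 4.} Let $f\in K[X]$ be monic and irreducible. Suppose first that $\fq\notin\cP$, so that $K[u]\subseteq T_\fq$. If $\fq\in\cF_f$, then $v_\fq(f(u))=0$ by \eqref{eq:gauss}, and otherwise $v_\fq(f(u))\in\{0,1\}$ by \eqref{eq:bertini}. Distinct $f$ are comaximal in $K[X]$, so at most one $f$ has $v_\fq(f(u))=1$.

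Now let $\pi\in\Pi$. For all $\fq$ containing $\pi$, the index $i(\fq)$ is the same, and so is the restriction of $v_\fq$ to $K$. Expanding $f(u)$ as a polynomial in $u_{i(\fq)}(t)$ and using \eqref{eq:gauss}, we see that $v_\fq(f(u))$ takes the same value $n(f,\pi)$ for all these $\fq$. It is zero for all but finitely many $\pi$. Put
\[\pi_f=f(u)\prod_{\pi\in\Pi}\pi^{-n(f,\pi)}.\]
Then $v_\fq(\pi_f)=0$ for $\fq\in\cP$, and $v_\fq(\pi_f)=v_\fq(f(u))$ for $\fq\notin\cP$. In particular, $\pi_f\in T$. Let $\Pi'$ consist of $\Pi$ and those $\pi_f$ that are not units of $T$. We have just verified condition (a) of Definition~\ref{def:pair} for $(K',\Pi')$. Condition (b) holds because the multiplicative group of $K'$ is generated by $K^\times$ and the $\pi_f$.
\end{proof}

\begin{proposition}\label{prop:ufd}
The ring $T$ is the completion of an excellent local UFD.
\end{proposition}

\begin{proof}
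Let $\tau=|T|$. Ideals of $T$ are finitely generated, so there are $\tau$ tuples $(a_1,a_2,z_1,z_2,J)$ consisting of four elements and an ideal of $T$. List them in a sequence of length $\tau$ in which each occurs $\tau$ times, and therefore cofinally often. Start with $(K_0,\Pi_0)=(\Q,\emptyset)$. At stage $\beta$, apply Lemma~\ref{lem:ufdstep} to $(K_\beta,\Pi_\beta)$ and the $\beta$th tuple if its hypotheses hold, and otherwise change nothing. Take unions at limit ordinals. As before, $|K_\beta|\leq\max(\aleph_0,|\beta|)<\tau$. Let $(K,\Pi)$ be the union of the whole chain, and put $A=K\cap T$. Then $(A,A\cap M)$ is a quasi-local UFD, and:
\begin{itemize}
\item[(i)] $A\to T/J$ is onto for every ideal $J$ of height at least two;
\item[(ii)] $(a_1,a_2)T\cap A=(a_1,a_2)A$ for all nonzero coprime $a_1,a_2\in A$.
\end{itemize}
For (i), use the tuples $(1,1,z,-z,J)$. For (ii), let $c=a_1z_1+a_2z_2\in A$ with $z_1,z_2\in T$. The tuple $(a_1,a_2,z_1,z_2,T)$ is treated at some stage at which $a_1,a_2,c\in K_\beta$, and then $c=a_1u_1(t)+a_2u_2(t)\in(a_1,a_2)A$.

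If $\fP$ is a prime ideal of $T$ of height at least two, then (i) gives $\fP=(\fP\cap A)T+\fP^2$, so $\fP=(\fP\cap A)T$ by Nakayama's lemma. In particular, $\Pi$ generates $M$, and so it has at least two elements. For distinct $\pi,\pi'\in\Pi$ and $n\geq1$, (i) and (ii) give
\begin{equation}\label{eq:twogen}
A/(\pi^n,\pi'^{\,n})A\cong T/(\pi^n,\pi'^{\,n})T.
\end{equation}
A nonzero prime ideal of $A$ either is generated by an element of $\Pi$ or contains two distinct elements of $\Pi$. In the second case it is finitely generated, by \eqref{eq:twogen}. So $A$ is Noetherian by Cohen's theorem. From \eqref{eq:twogen} we also get $A/(A\cap M)^n\cong T/M^n$ for all $n$, so $\widehat A=T$.

Let $\fP$ be any prime ideal of $T$, put $P=\fP\cap A$, and consider the local ring $(T/PT)_\fP$ of the formal fiber at $P$. If $\fP$ has height at least two, then $\fP=PT$ and this ring is a field. If $\fP$ has height at most one and $P=(0)$, it is $T_\fP$, which is regular because $T$ is normal. If $\fP$ has height one and $P\neq(0)$, then $P$ contains some $\pi\in\Pi$, and $v_\fP(\pi)=1$, so the ring is again a field. Thus all formal fibers of $A$ are regular. They are geometrically regular because $\Q\subseteq A$. Since $T$ is a domain, $A$ is excellent by Theorem~\ref{thm:ratliff}.
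\end{proof}

\begin{theorem}\label{thm:ufd}
Let $(T,M)$ be a complete local ring containing the rationals. Then $T$ is the completion of an excellent local UFD if and only if $T$ is normal. It is the completion of a countable one if and only if, in addition, $T/M$ is countable.
\end{theorem}

\begin{proof}
A UFD is normal, so the completion of an excellent local UFD is normal. Conversely, let $T$ be normal. If $\dim T\leq1$, then $T$ is itself an excellent UFD, and otherwise Proposition~\ref{prop:ufd} applies. The last statement follows from Theorem~\ref{thm:shrink}, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

We close by showing that normality is not sufficient in any other characteristic.

\begin{example}
For a field $k$, the ring $T=k[[x^3,x^2y,xy^2,y^3]]$ is normal and Cohen--Macaulay, but not Gorenstein. For $k=\Q$, it is the completion of a countable excellent local UFD by Theorem~\ref{thm:ufd}. For $k=\F_p$, it is not the completion of any excellent local UFD $A$. Indeed, an excellent local ring of characteristic $p$ with perfect residue field is finite over its subring of $p$th powers \cite[Corollary 2.6]{kunz}, and is therefore a quotient of a regular ring \cite[Remark 13.6]{gabber}. A Cohen--Macaulay UFD that is a quotient of a regular local ring is Gorenstein \cite{murthy}. So $A$, and hence $T$, would be Gorenstein.
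\end{example}

\begin{example}
Let $T=\Z_p[[x,y]]/(x^2-py)$. The only height one prime ideal containing $p$ is $\fq=(p,x)$, and $\fq T_\fq=xT_\fq$. The $y$-derivative of $x^2-py$ is $-p$, so $T[1/p]$ is regular. Thus the hypersurface $T$ is normal. If $T$ were the completion of an excellent local UFD $A$, and $\pi$ were a prime factor of $p$ in $A$, then $T/\pi T$ would be reduced, forcing $\pi T=\fq$. But $\fq$ is not principal, since $p$ and $x$ are linearly independent modulo the square of the maximal ideal.
\end{example}

\end{document}
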